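\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\title[Wild Spheres and Sobolev Embeddings]{Topological Types of Sobolev Embeddings of Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\eps{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ha}{\mathcal H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Mod}{mod}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\begin{abstract}
We prove that every closed topological surface in $\R^3$, however wild, is carried by an
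arbitrarily small homeomorphism of $\R^3$ onto the image of an embedding of class $W^{1,2}$.
In all dimensions, every closed topological hypersurface is carried in this way onto a set of finite area.
In contrast, for each $n\geq 2$ we construct an $n$-sphere in $\R^{n+1}$ that no homeomorphism
carries onto the image of a $W^{1,p}$ embedding with $p>2$. Hence all topological types of
$n$-spheres in $\R^{n+1}$ occur in the class $W^{1,n}$ if and only if $n\leq 2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

Let $\Sigma\subset\R^{n+1}$ be an $n$-sphere, that is, the image of a topological embedding of $\Sph^n$.
Two subsets of $\R^{n+1}$ are {\em equivalent} if a homeomorphism of $\R^{n+1}$ maps one onto the other.
By the Schoenflies theorem all $1$-spheres in the plane are equivalent. This fails for $n\geq 2$,
as the wild spheres of Antoine \cite{antoine}, Alexander \cite{alexander}, Fox and Artin \cite{foxa}
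and Blankinship \cite{blankinship} show. There are even spheres that are wild at every point;
see the survey \cite{burgessc}.

A smooth embedding is never wild, but a Sobolev embedding can be. Here an {\em embedding of class $W^{1,p}$}
is a topological embedding whose components belong to $W^{1,p}$. The natural exponent is $p=n$.
Points have zero $n$-capacity, so a long thin tentacle can be added to a sphere at an arbitrarily small
cost in energy. Haj\l{}asz and Zhou \cite{hajlaszz}, whose construction is related to one of
Besicovitch \cite{besicovitch}, used this to prove the following result.

\begin{theorem}
\label{hz}
Every Cantor set in $\R^{n+1}$, $n\geq 2$, lies in the image of an embedding $\Sph^n\to\R^{n+1}$ of class
$W^{1,n}$. There are uncountably many embeddings $\Sph^2\to\R^3$ of class $W^{1,2}$ with pairwise
inequivalent images.
\end{theorem}

Their method also produces a Sobolev version of the Alexander horned sphere. In a related direction,
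Onninen and Pankka \cite{onninenp} constructed wild involutions of $\Sph^3$ of class $W^{1,p}$, $p<2$.
These results concern particular examples, and the spheres in \cite{hajlaszz} are smooth away from a
Cantor set. They leave the general problem open.

\begin{question}
\label{Q1}
Is every $n$-sphere in $\R^{n+1}$ equivalent to the image of an embedding of class $W^{1,n}$?
Is it equivalent to a sphere of finite $n$-dimensional Hausdorff measure?
\end{question}

The closest result to the second part that we know of is due to V\"ais\"al\"a \cite{vaisala}.
It implies that every $n$-sphere in $\R^{n+1}$ is equivalent to one of Hausdorff dimension $n$,
but it gives no bound for the measure $\Ha^n$.

We answer both parts of Question~\ref{Q1} in all dimensions. An {\em $\eps$-homeomorphism} of a set is a
homeomorphism of the set onto itself that moves each point by less than $\eps$.
In $\R^3$ finite Dirichlet energy imposes no topological restriction.

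\begin{theorem}
\label{main1}
Let $M$ be a closed connected smooth surface, let $e:M\to\R^3$ be a topological embedding, and let $\eps>0$.
Then there are an $\eps$-homeomorphism $H$ of $\R^3$ and an embedding $f\in W^{1,2}(M,\R^3)$ such that
$f(M)=H(e(M))$ and $|f-e|<\eps$.
\end{theorem}

The main step holds in every dimension. By a {\em hypersurface} we mean a subset of $\R^{n+1}$
homeomorphic to a closed connected topological $n$-manifold.

\begin{theorem}
\label{main2}
Let $\Sigma\subset\R^{n+1}$, $n\geq 2$, be a hypersurface, let $\eps>0$, and let $\psi$ be a positive function
with $\psi(r)\to\infty$ as $r\to 0$. Then there are an $\eps$-homeomorphism $H$ of $\R^{n+1}$ and $r_0>0$
such that
\begin{equation}
\label{growth}
\Ha^n(H(\Sigma)\cap B(y,r))\leq \psi(r)\,r^n
\quad\text{for all $y\in\R^{n+1}$ and $0<r<r_0$.}
\end{equation}
In particular $\Ha^n(H(\Sigma))<\infty$.
\end{theorem}

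The exponent in Theorem~\ref{main1} cannot be increased. Mappings in $W^{1,p}(\Sph^2,\R^3)$, $p>2$, are
H\"older continuous, and no single modulus of continuity serves all topological types.

\begin{theorem}
\label{main3}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\omega(t)\to 0$ as $t\to 0$. There is a
$2$-sphere $\Sigma\subset\R^3$ that is not equivalent to $f(\Sph^2)$ for any mapping $f:\Sph^2\to\R^3$ which
satisfies $|f(x)-f(y)|\leq L\,\omega(|x-y|)$ with some constant $L$.
\end{theorem}

The choice $\omega(t)=1/\log(2+1/t)$ excludes all H\"older mappings at once.
In higher dimensions the obstruction still begins at the exponent $2$, although the reason is different.

\begin{theorem}
\label{main4}
For $n\geq 3$ there is an $n$-sphere $\Sigma\subset\R^{n+1}$ that is not equivalent to the image of any
embedding $\Sph^n\to\R^{n+1}$ of class $W^{1,p}$ with $p>2$.
\end{theorem}

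Together with the Schoenflies theorem, Theorems~\ref{main1} and~\ref{main4} give

\begin{corollary}
Every $n$-sphere in $\R^{n+1}$ is equivalent to the image of an embedding of class $W^{1,n}$ if and only if
$n\leq 2$.
\end{corollary}

\begin{remark}
Codimension one is essential in Theorem~\ref{main2}. If $1\leq k\leq d-2$, there is a $k$-sphere in $\R^d$
which is not equivalent to any set of finite $\Ha^k$ measure; see Remark~\ref{codim}.
\end{remark}

\begin{remark}
We do not know whether, for $n\geq 3$ and $1\leq p\leq 2$, every $n$-sphere in $\R^{n+1}$ is equivalent to the
image of an embedding of class $W^{1,p}$.
\end{remark}

To prove Theorem~\ref{main2} we move $\Sigma$ so that it has finite intersections with all lines of
an increasing sequence of grids built on Cantor sets. A monotone change of each coordinate then gives almost
all of the length to the first few Cantor sets, and this squeezes the rest of $\Sigma$ towards a set of
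codimension two. For $n=2$, estimate \eqref{growth} implies that points of the new surface have zero capacity,
and Theorem~\ref{main1} follows from the uniformization theorem of Ntalampekos and Romney \cite{NR2}.

A {\em box} is a product of compact intervals. A homeomorphism is {\em supported} in a set if it is the identity
outside the interior of that set. A $2$-sphere in $\R^3$ is {\em tame} if it is equivalent to a round one.
The letter $C$ stands for constants that depend only on the dimension.
Theorem~\ref{main2} is proved in Section~\ref{area} and Theorem~\ref{main1} in Section~\ref{sobolev}.
Section~\ref{examples} contains the examples for Theorems~\ref{main3} and~\ref{main4}.

\section{Proof of Theorem~\ref{main2}}
\label{area}

We will use three standard facts.
\begin{itemize}
\item[(T1)] If each homeomorphism $h_k$ of $\R^d$ is uniformly close enough to the identity, in terms of its
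predecessors, then $h_k\circ\dots\circ h_1$ converges uniformly to a homeomorphism.
\item[(T2)] (Edwards and Kirby \cite{edwardsk}.) Let $\eta>0$. If $R_0$ is a compact subset of the interior of a box $R$,
and $\eps$ is small enough, then every $\eps$-homeomorphism of $\R^d$ agrees on $R_0$ with an
$\eta$-homeomorphism supported in $R$. Also, on a given closed manifold every $\eps$-homeomorphism, with $\eps$
small enough, is isotopic to the identity through $\eta$-homeomorphisms.
\item[(T3)] (See \cite{osborne}.) A Cantor set in the interior of an $n$-dimensional box, or in $\Sph^n$, $n\geq 2$,
is {\em tame} if it can be covered by the interiors of finitely many disjoint $n$-cells of arbitrarily small
diameter. A homeomorphism between tame Cantor sets extends to a homeomorphism of the box that fixes the boundary,
or of $\Sph^n$, respectively.
\end{itemize}

We write $\R^{n+1}=\R^n\times\R$. The topological part of the proof rests on the next lemma.

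\begin{lemma}
\label{key}
Let $\Sigma$ be a $2$-sphere in $\R^3$, or a hypersurface in $\R^{n+1}$ with $n\geq 3$. For every $\eps>0$ there are
an $\eps$-homeomorphism $\theta$ of $\R^{n+1}$, a Cantor set $K_0\subset B(0,\eps)\subset\R^n$ contained in a
straight line, and a finite set $F\subset\R$ such that
$$
\theta(\Sigma)\cap(K_0\times\R)\subset K_0\times F.
$$
\end{lemma}

The two cases need different arguments, because arcs can be knotted in $\R^3$.

\subsection{Proof of Lemma~\ref{key} for $n=2$}
Intersections of a wild surface with a line or with a tame surface were studied by Bing \cite{binglines} and
Craggs \cite{craggs}, and the use of tame Sierpi\'nski curves for this purpose goes back to them.
We need the following results of Bing; see also \cite{burgessc}.

\begin{lemma}
\label{bing}
{\rm (a)} Let $\Sigma\subset\R^3$ be a $2$-sphere and let $\eta>0$. There are pairwise disjoint closed disks
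$E_i\subset\Sigma$, with $\diam E_i<\eta$ and $\diam E_i\to 0$, and an embedding $f:\Sigma\to\R^3$, such that
$f(\Sigma)$ is tame, $|f(x)-x|<\eta$ on $\Sigma$, and $f(x)=x$ outside the interiors of the disks $E_i$.

{\rm (b)} A tame sphere is mapped onto a polyhedral one by homeomorphisms of $\R^3$ arbitrarily close to the identity.

{\rm (c)} Every point of a closed surface in $\R^3$ has a neighborhood in $\R^3$ in which the surface coincides with
a $2$-sphere.
\end{lemma}

Part (a) is contained in \cite{bingarc,bingpush}: the complement of the open disks is a tame Sierpi\'nski curve,
and $f$ replaces the open disks with locally polyhedral approximations. Part (b) is in \cite{bingtame} and part (c) is
in \cite{bingulc}.

We also need Moore's theorem and its approximation form \cite[\S25]{daverman}, \cite{siebenmann}. If $\pi:S\to S'$ is the
quotient map of an upper semicontinuous decomposition of a $2$-sphere into proper nonseparating continua, then
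$S'$ is a $2$-sphere. Moreover, if $A\subset S'$ is closed and each point of $A$ has a single preimage, then $\pi$
is a uniform limit of homeomorphisms that agree with $\pi$ on $\pi^{-1}(A)$. (Approximate $\pi$ over $S'\setminus A$
with an error that tends to zero at $A$.)

\begin{lemma}
\label{plane}
Let $S\subset\R^3$ be a polyhedral $2$-sphere or a plane. Let $Z_i$ be pairwise disjoint compact proper subsets of $S$,
with bounded union, $\diam Z_i<\eta$ and $\diam Z_i\to 0$. Assume that no component of any $Z_i$ separates $S$.
Let $G\subset S$ be closed and disjoint from all the $Z_i$, and let $L\subset S$ be closed and nowhere dense.
Then there is a $2\eta$-homeomorphism $\sigma$ of $S$, equal to the identity on $G$, such that
$\sigma(Z_i)\cap L=\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
We may assume that $S$ is a sphere. Indeed, a large square in a plane is a face of a cube, and we can add the other
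faces to $G$.

Since $\diam Z_i\to 0$, the components of the sets $Z_i$ and the remaining points of $S$ form an upper semicontinuous
decomposition. Let $\pi$ be its quotient map, and let $\kappa$ be a homeomorphism close to $\pi$ and equal to $\pi$ on $G$.
The fibers of $\pi$ have diameter less than $\eta$. By compactness, if $\kappa$ is close enough to $\pi$, then
$q=\kappa^{-1}\circ\pi:S\to S$ moves points by less than $\eta$. The map $q$ is the identity on $G$, and each $q(Z_i)$ is a
compact totally disconnected subset of $S\setminus G$.

Any such set is covered by the interiors of finitely many disjoint small disks in $S\setminus G$, and inside each disk
it can be moved off $L$. Hence, in the completely metrizable group of homeomorphisms of $S$ that fix $G$ pointwise,
those which move $q(Z_i)$ off $L$ form a dense open set. Baire's theorem gives a homeomorphism $\beta$ in this group,
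as close to the identity as we wish, which does so for every $i$.

Each point of $G\cup L$ has a single preimage under $\beta\circ q$. Let $\sigma$ be a homeomorphism close to $\beta\circ q$
which agrees with it on the preimage of $G\cup L$. Then $\sigma^{-1}(L)=(\beta\circ q)^{-1}(L)$, and this set misses
every $Z_i$.
\end{proof}

Now let $\Sigma\subset\R^3$ be a $2$-sphere and let $P=\{x_2=0\}$. Apply Lemma~\ref{bing}(a).
In this argument {\em small} means bounded by a quantity that depends only on $\Sigma$ and $\eta$ and tends to zero
with $\eta$. By Lemma~\ref{bing}(b) there is an $\eta$-homeomorphism $\theta_1$ of $\R^3$ such that
$S=\theta_1(f(\Sigma))$ is polyhedral and has no vertex on $P$. Then $G=S\cap P$ is a finite union of disjoint polygons.

Lemma~\ref{plane}, with no fixed set, gives a small homeomorphism $\sigma$ of $S$ that moves all the disks
$\theta_1(f(E_i))$ off $G$. Its conjugate by $\theta_1\circ f$ is a small homeomorphism of $\Sigma$.
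By (T2), applied on $\Sigma$, the map $\sigma$ is isotopic to the identity through small homeomorphisms.
Using this isotopy in a thin two-sided collar of $S$, we extend $\sigma$ to a small homeomorphism $\theta_2$ of $\R^3$.
Put $\theta_3=\theta_2\circ\theta_1$. Then $\theta_3(\Sigma\setminus\bigcup_i E_i)$ is a subset of $S$ that contains $G$.
Therefore
\begin{equation}
\label{section}
\theta_3(\Sigma)\cap P=G\cup\bigcup_i Z_i,
\quad\text{where } Z_i=\theta_3(E_i)\cap P .
\end{equation}
The sets on the right are compact and pairwise disjoint. The diameters of the $Z_i$ are small and tend to zero.

The sets $Z_i$ may separate $P$, so we enlarge them. Let $\widehat Z_i$ be the union of $Z_i$ and the bounded components
of $P\setminus Z_i$. It has the same diameter as $Z_i$. Its components do not separate $P$, and they have connected
boundaries contained in $Z_i$. Hence, for $i\neq j$, a component of $\widehat Z_i$ and a component of $\widehat Z_j$ are
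disjoint, or else one lies in the interior of the other.

Remove from $\widehat Z_i$ every component that lies in some other $\widehat Z_j$, and call the rest $Z_i'$.
The removed part is relatively open, so the $Z_i'$ are pairwise disjoint compact sets. They cover $\bigcup_i Z_i$.
Indeed, a strictly increasing sequence of components uses each index at most once, and so it is finite because
$\diam Z_i\to 0$. Each polygon of $G$ either lies in one of the $Z_i'$ or misses all of them.
Let $G'$ be the union of the polygons of the second kind.

Take a short compact interval $I$ on the $x_1$-axis, within distance $\eps$ of the origin, that contains the first
coordinate of no vertex of $G$. Let $K_0\subset I$ be a Cantor set. By Lemma~\ref{plane}, a small homeomorphism of $P$
fixes $G'$ and moves all the $Z_i'$ off $K_0\times\R$. After this move the set \eqref{section} meets $K_0\times\R$ only
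in $G'$. Over $I$ the set $G'$ consists of finitely many disjoint graphs of affine functions. If $I$ was chosen short
enough, a small homeomorphism of $P$ that preserves each vertical line makes these graphs horizontal.

Extend the last two homeomorphisms to $\R^3$ by leaving $x_2$ unchanged, and compose them with $\theta_3$.
For $\eta$ small enough the result is the required $\theta$. \hfill$\Box$

\subsection{Proof of Lemma~\ref{key} for $n\geq 3$}
Both components of $\R^{n+1}\setminus\Sigma$ have boundary $\Sigma$ and are uniformly locally connected
\cite[Chapter~II]{wilder}. Consequently, for every $\eta>0$ there is $\delta\in(0,\eta)$ such that
\begin{equation}
\label{ulc}
\parbox{0.8\textwidth}{any points $a\notin\Sigma$ and $b\in\Sigma$ with $|a-b|<\delta$ are joined by a path of
diameter less than $\eta$ that meets $\Sigma$ only at its endpoint $b$.}
\end{equation}
We first deal with one line.

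\begin{lemma}
\label{oneline}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $E\subset\R^n$ and $F\subset\R$ be finite, and let
$x\in\R^n\setminus E$. Let $J_s\ni s$, for $s\in F$, be disjoint open intervals of length less than $\delta$, such that
$(x,t)\notin\Sigma$ for $t\notin\bigcup_s J_s$. Then there is an $\eps$-homeomorphism $h$ of $\R^{n+1}$, equal to the
identity on $E\times\R$, such that $(x,t)\notin h(\Sigma)$ for all $t\notin F$.
\end{lemma}

\begin{proof}
Take $\delta$ from \eqref{ulc} with $\eta=\eps/10$. Let $J$ be a compact interval that contains all the $J_s$ and the
$\eps$-neighborhood of the projection of $\Sigma$ to the last axis. Let $F'$ be the set of those $s$ for which
$\{x\}\times J_s$ meets $\Sigma$. For $s\in F'$ choose $b_s\in\Sigma$ at distance less than $\delta$ from both ends of this
segment. A nonempty open subset of $\Sigma$ does not lie in finitely many lines. We can therefore assume that the projections
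of the points $b_s$ to $\R^n$ are distinct and do not belong to $E$.

Using \eqref{ulc} on the intervals $J_s$, $s\in F'$, we change the path $t\mapsto(x,t)$ to a path
$\gamma=(\gamma',\gamma''):J\to\R^n\times\R$ such that
$$
|\gamma(t)-(x,t)|<2\eta,\qquad \gamma(s)=b_s\ \text{ for } s\in F',\qquad \gamma(t)\notin\Sigma\ \text{ for } t\notin F'.
$$
These properties, and continuity, persist if we replace $\gamma$ on $J\setminus F'$ with a sufficiently fine locally
polygonal approximation. Choose its countably many vertices one after another, so that their projections to $\R^n$ are in
general position with respect to each other and to $E\cup\gamma'(F')$. Since $n\geq 3$, the path $\gamma'$ is then
injective and misses $E$.

The open set $O=B(x,2\eta)\setminus E\subset\R^n$ is connected. Hence there is a continuous family of homeomorphisms
$\xi_t$, $t\in J$, supported in $O$, with $\xi_t(x)=\gamma'(t)$. Extend the family to $t\in\R$ by keeping it constant on each
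component of $\R\setminus J$. By the Tietze theorem there is a continuous $w:\R^n\to[-2\eta,2\eta]$ with $w=0$ on $E$ and
$w(\gamma'(t))=\gamma''(t)-t$ on $J$. The map
$$
g(z,t)=\big(\xi_t(z),\,t+w(\xi_t(z))\big)
$$
is a composition of two homeomorphisms. It moves points by less than $\eps$ and fixes $E\times\R$.
We have $g(x,t)=\gamma(t)$ for $t\in J$, and $g(x,t)\notin\Sigma$ for $t\notin J$. Thus $h=g^{-1}$ has the required properties.
\end{proof}

Since $\Sigma$ is nowhere dense, there are $x_0\in B(0,\eps/2)$ and an arbitrarily fine partition $t_0<\dots<t_m$ such that
$\Sigma\subset\R^n\times(t_0,t_m)$ and $(x_0,t_i)\notin\Sigma$ for all $i$. Let $F$ consist of the midpoints of the partition,
and let $E_0=\{x_0\}$. Lemma~\ref{oneline} gives an $\eps/2$-homeomorphism $h_0$ such that $\Sigma_0=h_0(\Sigma)$ satisfies
\begin{equation}
\label{Ek}
\Sigma_k\cap(E_k\times\R)\subset E_k\times F
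\end{equation}
for $k=0$.

Suppose that \eqref{Ek} holds for a finite set $E_k$. If $x$ is close enough to a point of $E_k$, then
$\{x\}\times\R$ meets $\Sigma_k$ only at heights as close to $F$ as we wish. So Lemma~\ref{oneline} applies with the
{\em same} set $F$. Treating the points $y\in E_k$ one at a time, we add a new point $y+(\tau,0,\dots,0)$ next to each of them.
We obtain $E_{k+1}\supset E_k$ and $\Sigma_{k+1}=h_{k+1}(\Sigma_k)$ that satisfy \eqref{Ek}. The numbers $\tau>0$ and the
displacement of $h_{k+1}$ can be made arbitrarily small.

Let $c_k>0$ be the distance from $\Sigma_k$ to $E_k\times\{t:\dist(t,F)\geq 2^{-k}\}$. Make the choices so that, after
step $k$, the total displacement is less than $c_k/3$ and all new points lie within $c_k/3$ of $E_k$.
By (T1) we can also arrange that $h_k\circ\dots\circ h_0$ converges to an $\eps$-homeomorphism $\theta$, and that the closure
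$E$ of $\bigcup_k E_k$ lies in $B(0,\eps)$. Then $\theta(\Sigma)$ misses $E\times(\R\setminus F)$.
The set $E$ is a compact subset of a line and has no isolated points, so it contains a Cantor set $K_0$. \hfill$\Box$

\subsection{Construction of the grids}
We now localize Lemma~\ref{key} and prescribe the Cantor set.

\begin{lemma}
\label{box}
Let $\Sigma\subset\R^{n+1}$ be a hypersurface, and let $R=D\times[a,b]$ be a box such that $D\times\{a,b\}$ misses $\Sigma$.
If $n=2$, assume that $\Sigma$ coincides in $R$ with a $2$-sphere. Let $K\subset\Int D$ be a product of $n$ Cantor sets.
Then there are a homeomorphism $h$ supported in $R$ and a finite set $F\subset(a,b)$ such that
$h(\Sigma)\cap(K\times[a,b])\subset K\times F$.
\end{lemma}

\begin{proof}
The conclusion involves only $\Sigma\cap R$, so for $n=2$ we may assume that $\Sigma$ is a sphere. We may also assume that
$0\in\Int D$. Choose $a<a'<b'<b$ with $\Sigma\cap R\subset D\times(a',b')$, and a compact neighborhood $R_0\subset\Int R$ of
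$\{0\}\times[a',b']$. Apply Lemma~\ref{key} with a small $\eps$. By (T2) there is a homeomorphism $h_0$, supported in $R$ and
close to the identity, with $h_0=\theta$ on $R_0$. If $\eps$ is small enough, then $K_0\subset\Int D$, the set
$h_0(\Sigma)\cap R$ lies in $D\times(a',b')$, and every $x\in\Sigma$ with $h_0(x)\in K_0\times[a,b]$ belongs to $R_0$. Hence
$$
h_0(\Sigma)\cap(K_0\times[a,b])\subset K_0\times(F\cap(a',b')).
$$
The Cantor sets $K_0$ and $K$ are tame. By (T3) and the Alexander trick there is an isotopy $\xi_t$ of $D$, fixed on
$\partial D$, such that $\xi_a=\xi_b=\mathrm{id}$ and $\xi_t(K_0)=K$ for $a'\leq t\leq b'$.
Let $h$ be $h_0$ followed by $(z,t)\mapsto(\xi_t(z),t)$.
\end{proof}

\begin{definition}
For $K\subset\R$, the {\em grid} $\Lambda(K)$ is the set of points of $\R^{n+1}$ that have at least $n$ coordinates in $K$.
A pair $(K,F)$ is {\em admissible} for $\Sigma$ if $K\subset[0,1]$ is empty or a Cantor set, $F\subset\R\setminus K$ is finite,
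and every point of $\Sigma\cap\Lambda(K)$ has a coordinate in $F$.
\end{definition}

\begin{proposition}
\label{grids}
Let $\Sigma\subset(0,1)^{n+1}$ be a hypersurface and let $\eps>0$. There are an $\eps$-homeomorphism $g$ of $\R^{n+1}$ with
$g(\Sigma)\subset(0,1)^{n+1}$, and increasing sequences $K_j$ and $F_j$, $j\geq 1$, such that each pair $(K_j,F_j)$ is
admissible for $g(\Sigma)$ and $K_j$ meets every subinterval of $[0,1]$ of length $\eps/j$.
\end{proposition}

\begin{proof}
Suppose that $(K,F)$ is admissible for $\Sigma$ and that $\delta>0$ is small. We will find a $C\delta$-homeomorphism $h$,
equal to the identity on $\Lambda(K)$, and a pair $(K',F')$ admissible for $h(\Sigma)$, such that $K\subset K'$,
$F\subset F'$, and $K'$ meets every subinterval of $[0,1]$ of length $\delta$. The proposition follows by iteration,
starting with $K=F=\emptyset$. Indeed, the compositions converge by (T1), and the steps after the $j$th one fix
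$\Lambda(K_j)$ pointwise, so $(K_j,F_j)$ is still admissible in the limit.

Choose a Cantor set $K^*\subset[0,1]\setminus(K\cup F)$ that meets every subinterval of length $\delta$, and put
$K'=K\cup K^*$. A point of $(K')^{n+1}$ with at most one coordinate in $K^*$ lies in $\Lambda(K)$ and has no coordinate in $F$,
so it is not on $\Sigma$. The other points of $(K')^{n+1}$ form a compact set $V$. This set is covered by the interiors of
finitely many disjoint boxes of diameter less than $\delta$ that miss $\Lambda(K)$. As $\Sigma$ is nowhere dense, a
homeomorphism supported in these boxes moves $\Sigma$ off $V$. Call the new hypersurface $\Sigma'$. It misses $(K')^{n+1}$, and
$(K,F)$ is admissible for it.

Cover $K'$ by the interiors of finitely many disjoint closed intervals $I_1<\dots<I_m$ of length less than $\delta$, each of
which meets exactly one of $K$ and $K^*$. Take them so short that $\Sigma'$ misses every product of $n+1$ of them.
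The closed intervals between consecutive $I_k$ will be called gaps; they have length at most $\delta$.

Consider the boxes $R$ that meet $\Sigma'$ and are products, in any order, of one gap and of $n$ intervals $I_k$, at least
one of which meets $K^*$. Their interiors are pairwise disjoint and miss $\Lambda(K)$. The two faces of $R$ that correspond to
the ends of the gap miss $\Sigma'$. If $n=2$ and $\delta$ is small, then Lemma~\ref{bing}(c) and compactness show that
$\Sigma$ coincides with a sphere in the $\delta$-neighborhood of $R$. Hence $\Sigma'$ coincides with a sphere in $R$.

Apply Lemma~\ref{box} in each $R$ to the product of the $n$ sets $K'\cap I_k$. Let $F'$ be the union of $F$ and the finite sets
so obtained; it is disjoint from $K'$. Let $h$ be the composition of all the moves.

Consider a point of $h(\Sigma)\cap\Lambda(K')$. It has $n$ coordinates in $K'$, and the remaining one lies in no $I_k$.
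That coordinate lies in a gap, because for small $\delta$ the set $h(\Sigma)$ is at distance greater than $\delta$ from the
boundary of the unit cube. So the point belongs to $\Lambda(K)$ or to one of the boxes $R$. In both cases it has a coordinate
in $F'$.
\end{proof}

\subsection{Estimate of the measure}
After a similarity we may assume that $\Sigma\subset(0,1)^{n+1}$. Apply Proposition~\ref{grids}, and write $\Sigma$ for
$g(\Sigma)$. It suffices to find a $C\eps$-homeomorphism $A$ such that $A(\Sigma)$ satisfies \eqref{growth}.
Put $N_j=1+\#F_j$. All intervals in this subsection are taken relative to $[0,1]$.

Fix $j$. For $l\leq j$, let $W_j^l$ be the neighborhood of $F_l$ of radius $\frac12\dist(F_j,K_j)$. It is a union of at most
$N_l$ intervals that miss $K_j$. Let $U_j$ be a thin open neighborhood of $K_j$, disjoint from $W_j^j$ and made of finitely
many short intervals, each of which meets $K_j$. Let $U_j^l$ be the union of the components of $U_j$ that meet $K_l$, so that
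$U_j^j=U_j$. If the components are short enough, then for all $l\leq j$
\begin{equation}
\label{tubes}
\parbox{0.8\textwidth}{every point of $\Sigma\cap\Lambda(U_j^l)$ has one coordinate in $W_j^l$ and the other $n$ coordinates
in $U_j^l$.}
\end{equation}
Otherwise compactness would give a point of $\Sigma\cap\Lambda(K_l)$ with no coordinate in $F_l$.
Let $M_j-1$ be the number of components of $U_j$.

Let $r_1>r_2>\dots\to 0$ be a sequence that we will specify at the end in terms of $\psi$ and the numbers $N_j$.
Choose $1=\tau_1>\tau_2>\dots>0$ such that $\tau_2<\eps$ and
\begin{equation}
\label{tau}
\tau_{j+1}\,(jN_jM_j+M_j^2)\leq 1/j,\qquad N_{j+1}\,\tau_{j+1}\leq 2^{-j}r_j^n .
\end{equation}
Let $\mu_j$ be a nonatomic probability measure with support $K_j$. Since $K_1$ meets every interval of length $\eps$, we can
assume that $|\mu_1([0,t])-t|\leq C\eps$ on $[0,1]$. Define
$$
\mu=\sum_{j=1}^\infty(\tau_j-\tau_{j+1})\mu_j,
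\qquad
a(t)=\begin{cases}\mu([0,t]), & t\in[0,1],\\ t, & t\notin[0,1].\end{cases}
$$
The probability measure $\mu$ is nonatomic and its support is $[0,1]$. Hence
$A(x)=(a(x_1),\dots,a(x_{n+1}))$ is a $C\eps$-homeomorphism of $\R^{n+1}$. Note that
\begin{equation}
\label{tail}
\mu([0,1]\setminus K_j)\leq\tau_{j+1}.
\end{equation}

Fix a ball $B(y,r)$ and integers $1\leq k<j$, and put $\rho=\tau_{j+1}$. By \eqref{tail}, the function $a$ maps every interval
that misses $K_j$ to an interval of length at most $\rho$. We cover $A(\Sigma)\cap B(y,r)$ by cubes of side $\rho$, treating
three kinds of points of $\Sigma$ separately.
\begin{itemize}
\item A point of $\Sigma\cap\Lambda(U_j^k)$ has a coordinate in $W_j^k$. The images of such points that lie in $B(y,r)$ are
covered by $CN_k(r/\rho+1)^n$ cubes.
\item Let $k<l\leq j$. By \eqref{tubes}, a point of $\Sigma\cap\Lambda(U_j^l)\setminus\Lambda(U_j^{l-1})$ has one coordinate in
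$W_j^l$ and another one in $U_j^l\setminus U_j^{l-1}$. The latter set misses $K_{l-1}$, so its image under $a$ consists of at
most $M_j$ intervals of total length at most $\tau_l$. The images of such points are covered by
$CN_l(\tau_l/\rho+M_j)\rho^{1-n}$ cubes.
\item A point of $\Sigma\setminus\Lambda(U_j)$ has two coordinates in $[0,1]\setminus U_j$, which is a union of at most $M_j$
intervals that miss $K_j$. The images of such points are covered by $CM_j^2\rho^{1-n}$ cubes.
\end{itemize}
The total number of cubes, multiplied by $\rho^n$, is at most
$$
CN_k(r+\rho)^n+C\sum_{l>k}N_l\tau_l+C(jN_jM_j+M_j^2)\rho .
$$
Letting $j\to\infty$ and using \eqref{tau} we get
$$
\Ha^n(A(\Sigma)\cap B(y,r))\leq CN_kr^n+Cr_k^n\leq C_0N_kr^n\quad\text{for } r\geq r_k,
$$
where $C_0$ depends only on $n$. Choose the sequence $r_k$ so that $\psi(r)\geq C_0N_{k+1}$ for $r\leq r_k$.
If $r_{k+1}\leq r\leq r_k$, the last estimate with $k+1$ in place of $k$ gives \eqref{growth}.
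This proves Theorem~\ref{main2}. \hfill$\Box$

\section{Proof of Theorem~\ref{main1}}
\label{sobolev}

The modulus $\Mod\Gamma$ of a family $\Gamma$ of curves in a metric surface is the infimum of $\int\varrho^2\,d\Ha^2$ over
Borel functions $\varrho\geq 0$ such that $\int_\gamma\varrho\,ds\geq 1$ for all locally rectifiable $\gamma\in\Gamma$.
The next lemma is a special case of results of Ntalampekos and Romney, \cite[Theorem~1.3]{NR2} and \cite[Theorem~1.4]{NR1}.

\begin{lemma}
\label{unif}
Let $Y\subset\R^3$ be a closed connected topological surface with $\Ha^2(Y)<\infty$. There are a closed Riemannian surface $Z$
homeomorphic to $Y$ and a continuous surjection $u:Z\to Y$ with connected fibers, such that $u\in W^{1,2}(Z,\R^3)$ and
$\Mod\Gamma\leq\frac4\pi\Mod u(\Gamma)$ for every family $\Gamma$ of curves in $Z$.
\end{lemma}

Apply Theorem~\ref{main2} to $e(M)$, with $\eps/2$ in place of $\eps$ and with $\psi(r)=(\log(1/r))^{1/2}$ for small $r$.
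Let $Y=H(e(M))$, and let $u$ be given by Lemma~\ref{unif}. We show that $u$ is injective by checking that points of $Y$ have
zero capacity; this is the criterion of \cite[Theorem~7.4]{NR1}. We use the classical function $\log\log(1/t)$, whose derivative
is not integrable at $t=0$ although its energy is finite; compare \cite[Lemma~3.1]{hajlaszs}.

Fix $y\in Y$ and an integer $k_0\geq 2$ with $2^{-k_0}<r_0$. Put
$$
\varrho(z)=\frac{1}{|z-y|\log(1/|z-y|)}\quad\text{for } 0<|z-y|<2^{-k_0},
$$
and $\varrho=0$ elsewhere. Summing over dyadic annuli and using \eqref{growth}, we obtain
$$
\int_Y\varrho^2\,d\Ha^2\leq C\sum_{k\geq k_0}\frac{k^{1/2}}{k^2}<\infty .
$$
On the other hand, $\int_\gamma\varrho\,ds=\infty$ for every nonconstant rectifiable curve through $y$.
Every positive multiple of $\varrho$ can thus be used in the definition of the modulus, and the nonconstant curves in $Y$
through $y$ form a family of modulus zero.

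Suppose that $u^{-1}(y)$ has more than one point. Then it is a nondegenerate continuum, and the curves that join it to a closed
disk in $Z\setminus u^{-1}(y)$ form a family of positive modulus. Their images are nonconstant curves through $y$, which
contradicts Lemma~\ref{unif}. Hence $u:Z\to Y$ is a homeomorphism.

The homeomorphism $u^{-1}\circ H\circ e:M\to Z$ between smooth surfaces is a uniform limit of diffeomorphisms.
If $\chi$ is a close enough diffeomorphism, then $f=u\circ\chi$ is an embedding of class $W^{1,2}$ with image $Y$, and
$|f-e|<\eps$. \hfill$\Box$

\section{Examples}
\label{examples}

The first two subsections are devoted to Theorem~\ref{main3} and the last two to Theorem~\ref{main4}.
A connected subset of a space is called {\em $\pi_1$-injective} if the inclusion induces an injection of fundamental groups.

\subsection{Construction of the sphere in $\R^3$}
The sphere will carry chains of large clusters of wild points. A good modulus of continuity forces two points of each cluster
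into one small connected set. Linking then forces the sets that belong to consecutive clusters to be close to each other,
and so the whole chain collapses.

We use arcs of the Fox--Artin type \cite{foxa}. Let $V$ be a polyhedral solid torus and let $p\in\partial V$. A {\em hook} in $V$
with base $p$ is an arc $\alpha\subset\{p\}\cup\Int V$ from $p$ to a point called the {\em tip}, such that $\alpha$ is locally
polyhedral except at the tip and $\partial V\setminus\{p\}$ is $\pi_1$-injective in $V\setminus\alpha$.

\begin{lemma}
Every polyhedral solid torus contains a hook.
\end{lemma}

\begin{proof}
Choose polyhedral solid tori $V=V^0,V^1,\dots$ with $V^{k+1}\subset\Int V^k$ and $\bigcap_k V^k=\{a\}$, and choose points
$p_k\in\partial V^k$. By a theorem of Myers \cite[Theorem~1.1]{myers}, in a compact connected orientable $3$-manifold with no
boundary spheres, every properly embedded arc is homotopic, with fixed ends, to one whose exterior has incompressible boundary.
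Let $\alpha_k$ be such an arc from $p_k$ to $p_{k+1}$ in $V^k\setminus\Int V^{k+1}$.

The boundary of the exterior of $\alpha_k$ is a surface of genus two, and it is $\pi_1$-injective by the loop theorem.
Hence both punctured tori $\partial V^k\setminus\{p_k\}$ and $\partial V^{k+1}\setminus\{p_{k+1}\}$ are $\pi_1$-injective in
$W_k=(V^k\setminus\Int V^{k+1})\setminus\alpha_k$. By van Kampen's theorem, $\partial V\setminus\{p_0\}$ is $\pi_1$-injective in
each $W_0\cup\dots\cup W_k$. Let $\alpha=\{a\}\cup\bigcup_k\alpha_k$. Every compact subset of $V\setminus\alpha$ lies in one of
these finite unions, so $\alpha$ is a hook.
\end{proof}

\begin{lemma}
\label{split}
Let $V_1,\dots,V_4\subset\R^3$ be disjoint polyhedral solid tori whose cores have pairwise nonzero linking numbers, and let
$\alpha_i$ be a hook in $V_i$ with base $p_i$. Let $\beta$ be an arc from $p_1$ to $p_2$ and $\beta'$ an arc from $p_3$ to $p_4$,
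both meeting the tori only at their ends. Then no tame sphere separates $Z=\alpha_1\cup\beta\cup\alpha_2$ from
$Z'=\alpha_3\cup\beta'\cup\alpha_4$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma~\ref{bing}(b), there is a separating polyhedral sphere $S$ transverse to all the $\partial V_i$.
Choose it with the least number of intersection curves. Suppose that this number is positive. Let $\Delta\subset S$ be a disk
bounded by an innermost curve $c$, say $c\subset\partial V_1$. We claim that $c$ bounds a disk in $\partial V_1\setminus\{p_1\}$.

If $\Delta\subset V_1$, this follows from the definition of a hook. If not, $\Delta$ misses the interiors of all four tori, so $c$
has linking number zero with the cores of $V_1$ and $V_2$. These two linking numbers determine the class of $c$ in
$H_1(\partial V_1)$. Thus $c$ bounds a disk $\Delta'\subset\partial V_1$. If $p_1\in\Delta'$, then the sphere $\Delta\cup\Delta'$
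coincides with $\partial V_1$ near $p_1$, and so it separates $\Int V_1$ from the connected set
$(\beta\setminus\{p_1\})\cup V_2$. This is impossible, because the cores are linked. The claim follows.

In the disk given by the claim, take an innermost curve of $S\cap\partial V_1$. Cut $S$ along this curve, and cap off the two pieces
with parallel copies of the disk that it bounds in $\partial V_1\setminus\{p_1\}$. We get two spheres, each with fewer intersection
curves. Their sum is homologous to $S$ modulo $2$ in $\R^3\setminus(Z\cup Z')$, so one of them separates $Z$ from $Z'$.
This contradicts the choice of $S$.

Hence $S$ misses every $\partial V_i$. It does not lie in any $V_i$, because $\R^3\setminus V_i$ is connected and meets both $Z$
and $Z'$. So $S$ misses all the tori and separates $V_1$ from $V_3$. This is again impossible, because their cores are linked.
\end{proof}

Let $\omega$ be as in Theorem~\ref{main3}. For $j\geq 2$ choose $\delta_j>0$ with $\omega(\delta_j)\leq j^{-3}$. Then choose
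an integer $N_j$ such that $\Sph^2$ is covered by fewer than $N_j$ closed caps of diameter at most $\delta_j$. Let
$$
Q=[-2,2]^2\times[-1,0],\qquad \Omega_j=(-1,2)\times(2^{-j},2^{1-j})\times(0,2^{-j}).
$$
In $\Omega_j$ place a chain of disjoint polygons, numbered $i=0,\dots,j$, such that consecutive ones have linking number $\pm1$ and
the $i$th one lies within $C/j$ of the point $(i/j,0,0)$. On a thin torus around each polygon take $N_j$ parallel
$(1,1)$-curves, and thicken them to disjoint polyhedral solid tori. These $N_j$ solid tori form the {\em $i$th cluster of
level $j$}. The cores of two tori in the same cluster, or in consecutive clusters, have linking number $\pm 1$.

Put a hook in each torus. Join its base to the top face of $Q$ by a polygonal arc of diameter at most $C/j$ that runs in
$\Omega_j$. These arcs are to be pairwise disjoint and to meet the tori only at the bases. A hook together with its arc is a
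{\em leg}. Thicken the legs to disjoint thin solid tubes that taper to the tips, each attached to $Q$ along a small disk.
Let $B$ be the union of $Q$ and all the tubes.

Since the diameters of the tubes tend to zero, $B$ is homeomorphic to
\begin{equation}
\label{model}
B_0=\{(x,t):\ x\in[-2,2]^2,\ -1\leq t\leq v(x)\}.
\end{equation}
Here $v\geq 0$ is continuous, it vanishes outside the attaching disks, and its graph over each disk is a cone.
The homeomorphism is the identity on $Q$, and it takes the legs to the vertical axes of the cones.
In particular $B$ is a $3$-cell. We define $\Sigma=\partial B$.

\subsection{Proof of Theorem~\ref{main3}}
We first extend Lemma~\ref{split} to arbitrary connected subsets of $B$.

\begin{lemma}
\label{split2}
Let $\Gamma,\Gamma'\subset B$ be connected. Suppose that $\Gamma$ contains two tips from one cluster and that $\Gamma'$ contains two
tips from the next cluster of the same level. Then no tame sphere separates $\Gamma$ from $\Gamma'$.
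\end{lemma}

\begin{proof}
Suppose that a tame sphere $S$ does. The component $O$ of $B\setminus S$ that contains $\Gamma$ is open in the $3$-cell $B$, so
$O\cap\Int B$ is connected. The set $O$ contains short final subarcs of the two legs whose tips are in $\Gamma$.
Join the initial points of these subarcs by a path $\lambda$ in $O\cap\Int B$, and let $Z_0$ be the union of $\lambda$ and the two
subarcs. Define $\lambda'$ and $Z_0'$ in the same way from $\Gamma'$. Then $S$ separates $Z_0$ from $Z_0'$.

In the model \eqref{model} there is a homeomorphism that preserves each vertical segment, fixes the boundary pointwise, and pushes
a given compact subset of the interior into $\Int Q$. Apply it to $\lambda\cup\lambda'$, transfer it to $B$, and extend it by the
identity to a homeomorphism $g$ of $\R^3$. In the model, each of the four subarcs is stretched to a vertical segment from a point
of $\Int Q$ to the tip. Therefore $g(Z_0)$ contains the two entire legs and an arc in $Q$ that joins their feet, and the same is
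true of $g(Z_0')$. The tame sphere $g(S)$ separates these sets, contrary to Lemma~\ref{split}.
\end{proof}

Suppose now that $H(\Sigma)=f(\Sph^2)$, where $H$ is a homeomorphism of $\R^3$ and $f$ has modulus of continuity $L\omega$.
Let $j\geq\max\{L,2\}$ and $r=j^{-2}$. The images of the caps cover $H(\Sigma)$ by fewer than $N_j$ continua of diameter at most $r$.
Each cluster of level $j$ has $N_j$ tips, and they lie on $\Sigma$. Hence for each $i=0,\dots,j$ there is a continuum
$\Gamma_i\subset\Sigma$ that contains two tips of the $i$th cluster and satisfies $\diam H(\Gamma_i)\leq r$.

We have $\dist(H(\Gamma_i),H(\Gamma_{i+1}))\leq 2r$. Otherwise a round sphere of radius $2r$ would separate these two sets, and its
preimage under $H$ would contradict Lemma~\ref{split2}. It follows that some tips $a_j$ of the first cluster and $b_j$ of the last
cluster satisfy
$$
|H(a_j)-H(b_j)|\leq(3j+1)j^{-2}.
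$$
As $j\to\infty$ we have $a_j\to(0,0,0)$ and $b_j\to(1,0,0)$. Thus $H$ takes the same value at these two points, which is a
contradiction. \hfill$\Box$

\subsection{Construction of the sphere in $\R^{n+1}$}
We will match a wild Cantor set in $\Sph^n$ with a wild Cantor set in $\R^{n+1}$. This technique of mixing ramified Cantor sets
is due to Eaton \cite{eaton} and Daverman \cite{davermandisks}; the latter used it to construct cells that contain no tame disks.
We add one more ramification in order to force infinite area.

A {\em tube} in $\R^d$, $d\geq 3$, is a smoothly embedded copy of $D^2\times(\Sph^1)^{d-2}$, where $D^2$ is the closed unit disk.
A {\em parallel subtube} corresponds to $D'\times(\Sph^1)^{d-2}$, where $D'\subset\Int D^2$ is a closed round disk.
A finite nonempty family of disjoint tubes $T_i$ in the interior of a tube $T$ is {\em taut} if $\partial T$ and all the
$\partial T_i$ are $\pi_1$-injective in $T\setminus\bigcup_i\Int T_i$. A single parallel subtube is taut. By van Kampen's theorem,
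if each member of a taut family is replaced by a taut family inside it, then the result is taut.

Every tube contains taut families whose members have arbitrarily small diameters. This is the construction of Antoine
\cite{antoine} and Blankinship \cite{blankinship}. For $d=3$ one takes Antoine's chain, whose exterior in $T$ is the exterior of a
nonsplit link in $\Sph^3$. For $d>3$ one multiplies Antoine's chain by the other circle factors, and repeats this inside the new
tubes with each of those factors in turn.

Start with the family $\{T\}$, and at each step replace every tube by a taut family inside it. The intersection of the unions of
these families is called a {\em necklace} in $T$. By compactness, $\partial T$ is $\pi_1$-injective in the complement in $T$ of any
necklace.

Fix a tube $T_*$, and let $T$ be its parallel subtube over the concentric disk of radius $1/2$. Let $m:D^2\to\Int T_*$
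parametrize the product of the concentric disk of radius $3/4$ with a point. Then
\begin{equation}
\label{meridian}
\text{every continuous map close enough to $m$ meets all necklaces in $T$.}
\end{equation}
Indeed, such a map takes values in $T_*$, and the radial retraction $T_*\to T$ takes its boundary loop to a nontrivial loop in
$\partial T$.

Let $n\geq 3$. Fix $T_*$, $T$, $m$ as above in $\R^n$, and $T_*'$, $T'$, $m'$ in $\R^{n+1}$. We define tubes $T_w\subset\R^n$ and
$T_w'\subset\R^{n+1}$, indexed by the same finite words $w$, whose letters are pairs $(i,j)$. For the empty word they are $T$
and $T'$. Suppose that $T_w$ and $T_w'$ are given and that $w$ has length $k$.
\begin{itemize}
\item In $T_w'$ take two disjoint parallel subtubes, and in each of them a taut family of tubes of diameter less than $2^{-k}$.
Number all these tubes as $P_1,\dots,P_q$. The indices $i=1,\dots,q$ fall into two {\em groups}, one for each family.
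\item In $T_w$ take $q$ disjoint parallel subtubes. In the $i$th one take a taut family $T_{w(i,j)}$, $j=1,\dots,q_i$, of tubes of
diameter less than $2^{-k}$.
\item In $P_i$ take $q_i$ disjoint parallel subtubes $T'_{w(i,j)}$, $j=1,\dots,q_i$.
\end{itemize}
The construction has the following two properties.
\begin{itemize}
\item[(A)] For each fixed $i$, the tubes $T_{w(i,j)}$ form a taut family in $T_w$.
\item[(B)] For any choice of indices $j(i)$, the tubes $T'_{w(i,j(i))}$, with $i$ running through one group, form a taut family in $T_w'$.
\end{itemize}
The two systems of tubes define Cantor sets $X\subset\R^n$ and $X'\subset\R^{n+1}$. Let $\lambda:X\to X'$ be the homeomorphism
with $\lambda(X\cap T_w)=X'\cap T_w'$ for all $w$.

\begin{lemma}
\label{mix}
If a closed set $\Delta\subset X$ meets every necklace in $T$ that is contained in $X$, then $\lambda(\Delta)$ contains infinitely
many pairwise disjoint necklaces in $T'$.
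\end{lemma}

\begin{proof}
Call $w$ {\em good} if $\Delta$ meets every necklace in $T_w$ that is contained in $X$. The empty word is good.
By (A) such necklaces exist, so $\Delta\cap T_w\neq\emptyset$ for good $w$. If $w$ is good, then for every $i$ there is $j=j(w,i)$
such that $w(i,j)$ is good. Otherwise, for some $i$, each $T_{w(i,j)}$ would contain a necklace in $X\setminus\Delta$, and by (A)
their union would be a necklace in $T_w$.

Let $s\in\{1,2\}^{\mathbb N}$. Starting with the empty word, extend each word $w$ at step $k$ by all the letters $(i,j(w,i))$ with
$i$ in group $s_k$. By (B) the corresponding tubes $T_w'$ define a necklace in $T'$. All the words that occur are good and $\Delta$
is closed, so this necklace lies in $\lambda(\Delta)$. Different sequences $s$ give disjoint necklaces.
\end{proof}

We identify $\Sph^n$ with $\R^n\cup\{\infty\}$.

\begin{lemma}
\label{extend}
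The map $\lambda$ extends to a topological embedding $e:\Sph^n\to\R^{n+1}$.
\end{lemma}

\begin{proof}
We use the classical construction of a cell through a Cantor set \cite{alexander,blankinship}. One attaches to a ball successive
generations of thin solid tentacles, those of the next generation running inside $T_w'$ from the end of the previous tentacle to
the tubes $T'_{w(i,j)}$. The closure of the union is an $(n+1)$-cell $Q'\subset\R^{n+1}$. The set $X'$ is a tame Cantor set in the
sphere $\partial Q'$, and $\partial Q'$ is locally flat off $X'$.

Do the same for $X\subset\R^n\times\{0\}$, using the sets $T_w\times(0,2^{-k}]$, where $k$ is the length of $w$, in place of
$T_w'$. We obtain a cell $Q$ in the closed upper half-space that meets $\R^n\times\{0\}$ exactly in $X$.
A Cantor set contained in a hyperplane is tame in $\R^{n+1}$ \cite{klee}. Kirby \cite{kirby} proved that an $n$-sphere in
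$\R^{n+1}$, $n\geq 3$, is locally flat if it is locally flat off a Cantor set that is tame both in the sphere and in $\R^{n+1}$.
So $\partial Q$ is locally flat. By the generalized Schoenflies theorem \cite{brown}, $Q^*=\Sph^{n+1}\setminus\Int Q$ is a cell.

This cell contains $\Sph^n=(\R^n\times\{0\})\cup\{\infty\}$, and $X$ is tame in $\partial Q^*=\partial Q$. By (T3), $\lambda$ extends
to a homeomorphism $\partial Q^*\to\partial Q'$, and then by coning to a homeomorphism $Q^*\to Q'$.
Let $e$ be its restriction to $\Sph^n$.
\end{proof}

We define $\Sigma=e(\Sph^n)$.

\subsection{Proof of Theorem~\ref{main4}}
We begin with a lower bound for the measure.

\begin{lemma}
\label{infinite}
Let $T\subset\R^d$ be as in \eqref{meridian}, and let $E$ be a compact set that contains infinitely many pairwise disjoint necklaces
in $T$. Then $\Ha^{d-2}(H(E))=\infty$ for every homeomorphism $H$ of $\R^d$.
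\end{lemma}

\begin{proof}
Approximate $H\circ m$ by a map $\sigma$ whose image lies in finitely many triangles. If the approximation is close, then for all
small $z\in\R^d$ the map $H^{-1}\circ(\sigma+z)$ is close to $m$. By \eqref{meridian}, $\sigma(D^2)+z$ meets $H(E)$ in an infinite
set. Suppose that $\Ha^{d-2}(H(E))<\infty$. Eilenberg's inequality \cite[2.10.25]{federer}, applied to the orthogonal projection
along a $2$-plane, shows that almost every translate of that plane meets $H(E)$ in a finite set. Taking the planes of the triangles,
we get a contradiction.
\end{proof}

Suppose that $H(\Sigma)=f(\Sph^n)$, where $H$ is a homeomorphism of $\R^{n+1}$ and $f$ is an embedding of class $W^{1,p}$, $p>2$.
We may assume that $p<\infty$. The map $\varphi=e^{-1}\circ H^{-1}\circ f$ is a homeomorphism of $\Sph^n$.
The compact set $\varphi^{-1}(T_*)$ omits a point, so it lies in a stereographic chart. In this chart approximate
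$\varphi^{-1}\circ m$ by a map $\sigma$ whose image lies in finitely many triangles. If the approximation is close and
$z\in\R^n$ is small, then $\varphi\circ(\sigma+z)$ is close to $m$. By \eqref{meridian}, the set
$$
\Delta_z=X\cap\varphi(\sigma(D^2)+z)
$$
satisfies the assumption of Lemma~\ref{mix}. Since $H(\lambda(\Delta_z))\subset f(\sigma(D^2)+z)$, Lemma~\ref{infinite} with
$d=n+1$ gives $\Ha^{n-1}(f(\sigma(D^2)+z))=\infty$. As $n-1\geq 2$, we conclude that
\begin{equation}
\label{contra}
\Ha^2\big(f(\sigma(D^2)+z)\big)=\infty\quad\text{for all small } z\in\R^n.
\end{equation}

By Fubini's theorem, the restriction of $f$ to almost every translate of a given $2$-plane in the chart is locally of class
$W^{1,p}$. If a square $R$ in such a plane is divided into equal squares $R_i$, then the Morrey and H\"older inequalities give
$$
\sum_i(\diam f(R_i))^2\leq C_p\sum_i|R_i|^{1-2/p}\Big(\int_{R_i}|Df|^p\Big)^{2/p}
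\leq C_p|R|^{1-2/p}\Big(\int_R|Df|^p\Big)^{2/p}.
$$
Hence $\Ha^2(f(R))<\infty$. Applied to the planes of the triangles, this contradicts \eqref{contra} for almost every $z$.
\hfill$\Box$

\begin{remark}
\label{codim}
Let $d\geq 3$. In a tube in $\R^d$ take two disjoint parallel subtubes and a fine taut family in each, and iterate.
The resulting Cantor set $E$ contains infinitely many disjoint necklaces. As in the proof of Lemma~\ref{extend}, it is a tame subset
of the boundary of a $d$-cell, so it lies on a $k$-sphere for each $1\leq k\leq d-2$. By Lemma~\ref{infinite}, every set equivalent
to such a sphere has infinite $\Ha^{d-2}$ measure, and hence infinite $\Ha^k$ measure.
\end{remark}

\end{document}
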